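\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\textbf{The stochastic Lie-Scheffers Theorem without foliations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the Lie-Scheffers Theorem for Stratonovich equations that uses no distributions, foliations, or Lie groups. A single interpolation identity yields the converse part of the theorem of L\'azaro-Cam\'{\i} and Ortega, globally and without its regular leaf hypothesis. The direct part is known to be false as originally printed. We prove its corrected form, in which the vector fields span a finite dimensional Lie algebra, by writing down the superposition function. We also show that the converse needs no tangency hypothesis for diffusions, and we refute the printed statement with an example that excludes even nonmeasurable superposition functions.
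\end{abstract}

\section{Introduction}

A {\bfi superposition rule} is a time independent formula that produces every solution of a differential equation from its initial value and finitely many particular solutions. The {\bfi Lie-Scheffers Theorem}~\cite{Lie} ties the existence of such a formula to the finite dimensionality of the Lie algebra generated by the vector fields of the equation.

L\'azaro-Cam\'{\i} and Ortega~\cite[Theorem 3.1]{LO} stated a stochastic version in two parts. Part (i) asserts that a local superposition rule exists if the coefficients are noise dependent combinations of finitely many vector fields that span an involutive distribution. Part (ii) asserts that, if a rule exists and satisfies a tangency condition, then near regular points the coefficients are combinations of vector fields that span a finite dimensional real Lie algebra.

\emph{Part (i) is false as printed, so we do not prove it in that form.} The error was found by Fern\'andez-Saiz, de Lucas, Rivas, and Zajac~\cite{FLRZ}, who replaced involutivity by the Lie algebra condition. Proposition~\ref{counter} below is a self-contained counterexample under the very permissive definition of superposition rule used in~\cite{LO}. The purpose of this paper is a simple proof of Theorem~\ref{main}, which consists of the corrected part (i) and a strengthening of part (ii). The two statements are exact converses of each other.

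The earlier proofs known to us work with a distribution on the space of $(m+1)$-tuples of points, where $m$ is the number of particular solutions. This is the case in~\cite{CGM,BM,GL} for ordinary equations and in~\cite{LO,FLRZ} for stochastic ones. For the direct part, the distribution is integrated with the Frobenius Theorem and the rule is extracted from the resulting foliation, usually after enlarging its leaves. For the converse, one passes to regular points, chooses a frame made of diagonal extensions, and proves a lemma on the functional combinations of that frame which are again diagonal extensions. The argument in~\cite{LO} relies in addition on the Stefan-Sussmann Theorem.

None of these steps is needed. Write the rule as $\Phi_z(q_1,\ldots,q_m)$, where $z$ is the initial value, and let $p=(p_1,\ldots,p_m)$ be the initial values of the particular solutions. The tangency condition passes to Lie brackets, and at the single point $p$ it reads
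\[
Y(z)=D\Phi_z(p)\bigl(Y(p_1),\ldots,Y(p_m)\bigr).
\]
Every vector field $Y$ in the Lie algebra is thus determined by $nm$ numbers, where $n$ is the dimension of the state space. This is the converse. For the direct part, we let $\Phi_z(q)$ be the image of $z$ under the time one map of a vector field $\sigma(q)$, which is obtained from one application of the inverse function theorem.

The second construction has classical roots. Recovering a group element from particular solutions and then applying it to the initial value is a standard way of computing superposition rules~\cite{AHW,BM}, and $\sigma$ is a local moving frame in the sense of~\cite{FO}, written in exponential coordinates. Exponential representations of stochastic flows appear in~\cite{Kunita,BenArous}, and~\cite[Proposition 4.1]{LO} obtains a group representation from a theorem of Palais. We never integrate the Lie algebra to a group. We only need the classical formula for the differential of the exponential, which we prove in a few lines. As to the converse, the proofs in~\cite{LO,GL} end by freezing the variables $q_1,\ldots,q_m$. Our observation is that freezing them at the outset makes the rest of those proofs unnecessary.

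Section~\ref{rules} fixes the definitions and rewrites tangency in terms of related vector fields. Section~\ref{theorem section} proves the theorem and does not depend on what follows it. Section~\ref{brownian} removes the tangency hypothesis for diffusions, and Section~\ref{examples} contains an illustration and the counterexample.

\section{Superposition rules and related vector fields}
\label{rules}

Let $X$ be a continuous $\R^l$-valued semimartingale on a filtered probability space that satisfies the usual conditions, and let $S_1,\ldots,S_l:\R^l\times\R^n\to\R^n$ be smooth. We study the Stratonovich equation
\begin{equation}
\label{sde}
\delta\Gamma=S(X,\Gamma)\,\delta X=\sum_{j=1}^l S_j(X,\Gamma)\,\delta X^j .
\end{equation}
As in~\cite{LO}, initial values are deterministic. The main theorem uses two facts from stochastic calculus~\cite[Chapter VII]{Emery}. The first is the chain rule $\delta f(\Gamma)=Df(\Gamma)\,\delta\Gamma$ for smooth $f$. The second is that for each $z\in\R^n$ there is a maximal solution $\Gamma^z$ starting at $z$, with almost surely positive lifetime, and that every solution starting at $z$ is a restriction of it.

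Throughout, $V\subset\R^n$ is a nonempty open set and $A\subset\R^l$ is any fixed set that contains almost every path of $X$.

\begin{definition}
\label{def rule}
A {\bfi superposition rule} for~(\ref{sde}) on $V$ consists of a point $p=(p_1,\ldots,p_m)\in\R^{nm}$ and a function $\Phi:\R^n\times\R^{nm}\to\R^n$ with the following property. Write $\Phi_z:=\Phi(z;\cdot)$ and $\mathbf{\Gamma}:=(\Gamma^{p_1},\ldots,\Gamma^{p_m})$. For each $z\in V$ there is a stopping time $\tau>0$ such that, almost surely,
\[
\Gamma^z_t=\Phi_z(\mathbf{\Gamma}_t),\qquad 0\le t<\tau .
\]
\end{definition}

For $V=\R^n$ this is~\cite[Definition 2.1]{LO}, and a local rule is a rule on some $V$. Only the values of $\Phi_z$ near $p$, for $z\in V$, matter, so it suffices to specify those. Taking $t=0$ gives
\begin{equation}
\label{initial}
\Phi_z(p)=z,\qquad z\in V.
\end{equation}

We regard vector fields as vector valued maps, with bracket $[Y,Z]=DZ\cdot Y-DY\cdot Z$. The {\bfi diagonal extension} of $Y$ to $k$ factors is $Y^{[k]}(q_1,\ldots,q_k):=(Y(q_1),\ldots,Y(q_k))$, and we abbreviate $\widetilde Y:=Y^{[m+1]}$. The map $Y\mapsto Y^{[k]}$ is linear and preserves brackets.

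\begin{definition}
\label{def tangent}
A superposition rule on $V$ is {\bfi smooth} if each $\Phi_z$, $z\in V$, is smooth on an open neighborhood $U_z$ of $p$. No regularity in $z$ is required. The rule is {\bfi tangent} if, in addition, the vector fields $\widetilde S_j(x,\cdot)$, $x\in A$, $j=1,\ldots,l$, are tangent to the graphs
\[
\mathcal{G}_z:=\{(\Phi_z(q),q)\mid q\in U_z\},\qquad z\in V .
\]
\end{definition}

\begin{remark}
\normalfont The graphs $\mathcal{G}_z$ are the submanifolds that~\cite[Proposition 2.4]{LO} attaches to a rule, and tangency to them is the hypothesis of~\cite[Theorem 3.1(ii)]{LO}. The conditions on $S_j(X,\cdot)$ in that paper can be read for all values of $X$, or almost surely along its paths. The first reading is the case $A=\R^l$. Since these conditions are closed in $x$, the second is the case in which $A$ is the closure of the union of the supports of the laws of the $X_t$.
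\end{remark}

Given a smooth map $\varphi$, two vector fields $Z$ and $Y$ are {\bfi $\varphi$-related}, written $Z\sim_\varphi Y$, if $D\varphi(q)Z(q)=Y(\varphi(q))$ for all $q$ in the domain of $\varphi$. Recall that this relation is preserved by linear combinations and by brackets. It is also compatible with composing maps and with inverting diffeomorphisms.

\begin{proposition}
\label{related}
Let $\varphi:U\to\R^n$ be smooth on an open neighborhood $U$ of $p\in\R^{nm}$. Then $\widetilde Y$ is tangent to the graph of $\varphi$ if and only if $Y^{[m]}\sim_\varphi Y$. If this holds for all $Y=S_j(x,\cdot)$ with $x\in A$, then $\Gamma^{\varphi(p)}=\varphi(\mathbf{\Gamma})$ until $\mathbf{\Gamma}$ leaves $U$ or explodes.
\end{proposition}

\noindent\textbf{Proof.\ \ } The tangent space to the graph at $(\varphi(q),q)$ consists of the vectors $(D\varphi(q)v,v)$, and the value of $\widetilde Y$ there is $(Y(\varphi(q)),Y^{[m]}(q))$. This gives the first claim. For the second, the chain rule yields
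\[
\delta\varphi(\mathbf{\Gamma})=\sum_{j=1}^l D\varphi(\mathbf{\Gamma})\,S_j^{[m]}(X,\mathbf{\Gamma})\,\delta X^j=\sum_{j=1}^l S_j(X,\varphi(\mathbf{\Gamma}))\,\delta X^j ,
\]
and we conclude by uniqueness of solutions. \quad$\blacksquare$

\section{The stochastic Lie-Scheffers Theorem and its proof}
\label{theorem section}

\begin{theorem}[Stochastic Lie-Scheffers Theorem]
\label{main}
Consider equation~(\ref{sde}) and a nonempty open set $V\subset\R^n$.
\begin{enumerate}
\item[{\bf (i)}] Suppose that
\begin{equation}
\label{decomposition}
S_j(x,z)=\sum_{i=1}^r b_j^i(x)\,Y_i(z),\qquad x\in A,\quad z\in V,\quad j=1,\ldots,l,
\end{equation}
where the $b^i_j$ are real functions and the real span $\g$ of $Y_1,\ldots,Y_r\in\mathfrak{X}(V)$ is a Lie algebra. Then~(\ref{sde}) has a tangent superposition rule on $V$, with $m\le\max(1,\dim\g)$ and with $\Phi$ jointly smooth near $V\times\{p\}$.

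\item[{\bf (ii)}] Conversely, suppose that~(\ref{sde}) has a tangent superposition rule on $V$ with $m$ particular solutions. Then~(\ref{decomposition}) holds on the whole of $V$, with $b_j^i\in C^\infty(\R^l)$ and with $Y_1,\ldots,Y_r\in\mathfrak{X}(V)$ a basis of a real Lie algebra of dimension $r\le nm$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.\ \ (i)} For $\xi\in\g$ and $z\in V$, let $E_z(\xi)\in V$ be the position at time one of the integral curve of $\xi$ that starts at $z$. By smooth dependence on parameters, $E_z(\xi)$ is defined and smooth for $(\xi,z)$ in an open subset of $\g\times V$ containing $\{0\}\times V$, and $E_z(0)=z$.

\begin{lemma}
\label{dexp}
Let $M(\xi):=\int_0^1 e^{-u\ad_\xi}\,du$, a linear endomorphism of $\g$. Wherever $E_z$ is defined,
\[
DE_z(\xi)\,\eta=\bigl(M(\xi)\eta\bigr)(E_z(\xi)),\qquad \eta\in\g .
\]
\end{lemma}

\noindent\textbf{Proof.\ \ } Let $\gamma_\varepsilon$ be the integral curve of $\xi+\varepsilon\eta$ that starts at $z$, and put $\gamma:=\gamma_0$. The variation $y:=\partial_\varepsilon\gamma_\varepsilon|_{\varepsilon=0}$ is the unique solution of the linear problem
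\[
\dot y=D\xi(\gamma)\,y+\eta(\gamma),\qquad y(0)=0 .
\]
The curve $\zeta_s:=\int_0^s e^{-u\ad_\xi}\eta\,du$ in $\g$ satisfies $\zeta_0=0$ and $\dot\zeta_s=\eta-[\xi,\zeta_s]$. Hence
\[
\frac{d}{ds}\,\zeta_s(\gamma(s))=\bigl(\eta-[\xi,\zeta_s]+D\zeta_s\cdot\xi\bigr)(\gamma(s))=\bigl(D\xi\cdot\zeta_s+\eta\bigr)(\gamma(s)).
\]
Therefore $y(s)=\zeta_s(\gamma(s))$, which for $s=1$ is the claim. \quad$\blacktriangledown$

\medskip

Since $M(0)$ is the identity, $M(\xi)$ is invertible on an open neighborhood $N$ of $0\in\g$, to which we restrict the maps $E_z$. For $Y\in\g$ define a vector field on $N$ by $\widehat Y(\xi):=M(\xi)^{-1}Y$. It does not depend on $z$, and the lemma says that
\begin{equation}
\label{hat}
\widehat Y\sim_{E_z}Y\qquad\text{for all } z\in V .
\end{equation}

Choose $p\in V^m$ so that $Y\mapsto Y^{[m]}(p)$ is injective on $\g$. To do so, as long as some nonzero $Y\in\g$ vanishes at all the points already chosen, add a point where it does not vanish. Each step lowers the dimension of the kernel, so $\dim\g$ points suffice. If $\g=0$, take any one point.

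Let $W\subset\R^{nm}$ be a linear complement of $\{Y^{[m]}(p)\mid Y\in\g\}$. Near the origin of $N\times W$, set
\[
F(\xi,w):=\bigl(E_{p_1+w_1}(\xi),\ldots,E_{p_m+w_m}(\xi)\bigr).
\]
Then $F(0,0)=p$, and $DF(0,0)(Y,w)=Y^{[m]}(p)+w$ is an isomorphism. So $F$ has a smooth local inverse on an open neighborhood $U\subset V^m$ of $p$. Let $\sigma:U\to N$ be the first component of this inverse, and define
\begin{equation}
\label{formula}
\Phi_z(q):=E_z(\sigma(q)).
\end{equation}
As $\sigma(p)=0$, this function is defined and smooth near $V\times\{p\}$, and $\Phi_z(p)=z$.

Let $Y\in\g$. Applying~(\ref{hat}) to each component of $F$ gives $(\widehat Y,0)\sim_F Y^{[m]}$, and hence $Y^{[m]}\sim_\sigma\widehat Y$. Composing with~(\ref{hat}), we get $Y^{[m]}\sim_{\Phi_z}Y$. Since $S_j(x,\cdot)|_V\in\g$ for $x\in A$, Proposition~\ref{related} shows that~(\ref{formula}) is a tangent superposition rule on $V$.

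\medskip

\noindent\textbf{(ii)} Let $\mathfrak{h}$ be the set of all $Y\in\mathfrak{X}(\R^n)$ such that $Y^{[m]}\sim_{\Phi_z}Y$ on $U_z$ for every $z\in V$. It is a Lie algebra, because diagonal extension and relatedness both respect linear combinations and brackets. By Proposition~\ref{related} it contains $S_j(x,\cdot)$ for $x\in A$. Evaluating the defining relation at $p$ and using~(\ref{initial}), we find that every $Y\in\mathfrak{h}$ satisfies
\begin{equation}
\label{interpolation}
Y(z)=D\Phi_z(p)\,Y^{[m]}(p),\qquad z\in V .
\end{equation}
In other words, $Y|_V=K(Y^{[m]}(p))$, where $K$ is the linear map that sends $v\in\R^{nm}$ to the function $z\mapsto D\Phi_z(p)v$. The Lie algebra $\g:=\{Y|_V\mid Y\in\mathfrak{h}\}$ therefore lies in the image of $K$, and has dimension $r\le nm$.

Take a basis $Y_1,\ldots,Y_r$ of $\g$ and extend the dual basis to linear forms $\lambda^1,\ldots,\lambda^r$ on the image of $K$. The functions
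\[
b_j^i(x):=(\lambda^i\circ K)\bigl(S_j(x,p_1),\ldots,S_j(x,p_m)\bigr)
\]
are smooth on $\R^l$, since $\lambda^i\circ K$ is a linear form on $\R^{nm}$. For $x\in A$ they are the coordinates of $S_j(x,\cdot)|_V\in\g$, which proves~(\ref{decomposition}). \quad$\blacksquare$

\begin{remark}
\normalfont Theorem~\ref{main} compares with the earlier statements as follows.
\begin{enumerate}
\item[{\bf (i)}] Its second part, with $V=\R^n$, contains~\cite[Theorem 3.1(ii)]{LO}. We do not assume that $(z,p)$ lies on a regular leaf, and the decomposition holds everywhere rather than near one point. The bound $r\le nm$ is Lie's classical inequality.
\item[{\bf (ii)}] The function~(\ref{formula}) also works for every other family of particular solutions that starts at a point $q\in U$. By Proposition~\ref{related} it then produces the solution starting at $\Phi_z(q)$. The map $z\mapsto\Phi_z(q)$ is the time one map of $\sigma(q)$, so it is a diffeomorphism between open subsets of $V$.
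\end{enumerate}
\end{remark}

The next statement contains~\cite[Corollary 3.4]{LO}. It also shows that no hypothesis weaker than that of Theorem~\ref{main}(i) can produce a tangent rule.

\begin{corollary}
\label{iff}
Equation~(\ref{sde}) has a tangent superposition rule on $V$ if and only if the vector fields $S_j(x,\cdot)|_V$, $x\in A$, $j=1,\ldots,l$, generate a finite dimensional real Lie algebra.
\end{corollary}

\noindent\textbf{Proof.\ \ } If that algebra is finite dimensional, apply part (i) to one of its bases. If a tangent rule exists, that algebra is contained in the one given by part (ii). \quad$\blacksquare$

\section{Lie-Scheffers systems driven by Brownian motion}
\label{brownian}

Finite dimensionality came from the identity~(\ref{interpolation}) alone. For diffusions this identity can be derived without assuming tangency. The first step of the argument is suggested in~\cite[Remark 2.5]{LO}, and its iteration is familiar from probabilistic proofs of H\"ormander's theorem~\cite{Bismut}.

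\begin{proposition}
\label{diffusions}
Let $B$ be a standard $k$-dimensional Brownian motion and let $Z_0,\ldots,Z_k\in\mathfrak{X}(\R^n)$. The equation
\[
\delta\Gamma=Z_0(\Gamma)\,dt+\sum_{i=1}^k Z_i(\Gamma)\,\delta B^i
\]
has a smooth superposition rule on $V$ if and only if $Z_0|_V,\ldots,Z_k|_V$ generate a finite dimensional real Lie algebra.
\end{proposition}

\noindent\textbf{Proof.\ \ } The condition is sufficient by Corollary~\ref{iff}. For necessity, take a smooth rule, fix $z\in V$, and put $\Theta:=(\Gamma^z,\mathbf{\Gamma})$. Decrease the stopping time $\tau>0$ of Definition~\ref{def rule} so that it is bounded and $\Theta$ stays in a compact subset of $\R^n\times U_z$ on $[0,\tau]$. Let $\mathcal{I}$ be the space of those $f\in C^\infty(\R^n\times U_z)$ for which $f(\Theta)$ vanishes on $[0,\tau]$ almost surely. For $f\in\mathcal{I}$ the chain rule gives
\[
0=\int_0^{t\wedge\tau}(\widetilde Z_0f)(\Theta_s)\,ds+\sum_{i=1}^k\int_0^{t\wedge\tau}(\widetilde Z_if)(\Theta_s)\,\delta B^i_s .
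\]
Taking the covariation with $B^i$ yields $\int_0^{t\wedge\tau}(\widetilde Z_if)(\Theta_s)\,ds=0$ for all $t$. By continuity, $\widetilde Z_if\in\mathcal{I}$ for $i\ge1$. The Stratonovich integrals then vanish, so $\widetilde Z_0f\in\mathcal{I}$ as well.

It follows that $\widetilde Y\mathcal{I}\subset\mathcal{I}$ for every $Y$ in the Lie algebra generated by $Z_0,\ldots,Z_k$. Each component $f$ of the map $(q_0,q)\mapsto q_0-\Phi_z(q)$ belongs to $\mathcal{I}$, so $\widetilde Yf$ vanishes at $\Theta_0=(z,p)$. This is~(\ref{interpolation}). As $z\in V$ was arbitrary, the restrictions $Y|_V$ form a space of dimension at most $nm$. \quad$\blacksquare$

\section{Examples}
\label{examples}

\subsection{The stochastic Riccati equation}

Let $n=1$ and suppose that each $S_j(x,\cdot)$ belongs to the Lie algebra $\g$ of polynomial vector fields of degree at most two. Any three distinct points can serve as $p$, and then $W=0$. The time one map of $\sigma(q)$ is the M\"obius transformation that sends $p_a$ to $q_a$ for $a=1,2,3$. Formula~(\ref{formula}) therefore expresses the classical conservation of the cross ratio of four solutions, and~(\ref{interpolation}) is Lagrange interpolation at $p_1,p_2,p_3$.

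\subsection{An involutive system with no superposition rule}

On $\R^2$, with coordinates $(u,v)$, let $Y_1=\partial_u$ and $Y_2=e^{u^2}\partial_v$. These vector fields span the tangent space at every point, so their distribution is involutive and of constant rank. Let $B$ be the canonical Brownian motion on Wiener space. The equation
\begin{equation}
\label{example}
\delta\Gamma=Y_1(\Gamma)\,dt+Y_2(\Gamma)\,\delta B
\end{equation}
satisfies the hypotheses of~\cite[Theorem 3.1(i)]{LO}, with $X=(t,B)$.

\begin{proposition}
\label{counter}
Equation~(\ref{example}) has no superposition rule on any nonempty open set $V$, even if $\Phi$ is allowed to be nonmeasurable.
\end{proposition}

\noindent\textbf{Proof.\ \ } The solution starting at $(u,v)$ is $(u+t,\,v+I_t(u))$, where
\[
I_t(u):=\int_0^t e^{(u+s)^2}\,dB_s .
\]
Integrating by parts, we take $I_t(u)$ to be a continuous function of the Brownian path.

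Suppose that a rule exists. Let $u_1,\ldots,u_k$ be the distinct first coordinates of $p_1,\ldots,p_m$, and choose $z\in V$ whose first coordinate $u_0$ is not among them. Let $\tau$ be the corresponding stopping time, fix $t>0$ with $P(\tau>t)>0$, and put $J:=(I_t(u_0),\ldots,I_t(u_k))$. The functions
\[
s\mapsto e^{(u_a+s)^2}=e^{u_a^2}\,e^{s^2}\,e^{2u_as},\qquad a=0,\ldots,k,
\]
are linearly independent on $[0,t]$. Their Gram matrix is the covariance matrix of the Gaussian vector $J$, so $J$ has a density.

On the other hand, almost surely on $\{\tau>t\}$ the rule expresses the first entry of $J$ as a fixed function of the other entries. By inner regularity of Wiener measure, this holds on a compact set $C$ of paths with $P(C)>0$. The set $J(C)$ is compact and meets each line parallel to the first axis at most once, so it is Lebesgue null by Fubini's theorem. Hence $P(C)\le P(J\in J(C))=0$, a contradiction. \quad$\blacksquare$

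\medskip

The step that fails in~\cite{LO}, as observed in~\cite{FLRZ}, is the passage of involutivity to diagonal extensions. In our example $[Y_1,Y_2]=2uY_2$, but $[\widetilde Y_1,\widetilde Y_2]$ lies in the span of $\widetilde Y_1$ and $\widetilde Y_2$ only where all $m+1$ points have the same first coordinate.

\end{document}
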